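\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\Qv}{\mathbf{Q}}
\newcommand{\Wv}{\mathbf{W}}
\newcommand{\nv}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Pg}{P_{\mathrm{good}}}
\allowdisplaybreaks

\title{Universal Graph Compression with Optimal Redundancy:\\ Stochastic Block Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

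\begin{abstract}
Networks with community structure are commonly described by the stochastic block model (SBM). Bhatt, Wang, Wang and Wang gave a polynomial-time compressor that attains the entropy of an unknown SBM to first order, with a redundancy bound that grows almost in proportion to the number of edges. We reduce the redundancy to $O(\log n)$ bits on $n$ vertices, with the optimal constant, outside a bounded window of average degrees. First, we determine the minimax redundancy for $L$ communities up to an additive constant at every edge density $f$. It equals $\frac{L-1}{2}\log n+\frac{L(L+1)}{4}\log(n^2f)+O(1)$ when $nf\ge1$. In sparser graphs it passes through a sequence of transitions, governed by the algebraic relations among tree densities. Second, we construct one deterministic polynomial-time compressor, given neither $L$ nor $f$, that comes within $\log\log n+O(1)$ bits of this value on every SBM whenever $nf$ lies outside a bounded window depending on the model. The $\log\log n$ term is necessary. Inside the window the compressor remains optimal to first order, and redundancy $o(n)$ throughout the window would refute the conjectured hardness of detection below the Kesten--Stigum threshold.
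\end{abstract}

\section{Introduction}
\IEEEPARstart{S}{ocial}, biological and communication networks are usually stored as labeled graphs, and their vertices tend to form communities with similar connection patterns. A good lossless compressor should profit from this structure, although it is told neither the communities nor their statistics. The stochastic block model is the standard setting in which to ask how well this can be done.

Bhatt, Wang, Wang and Wang~\cite{BWWW} constructed a polynomial-time compressor whose expected length is $1+o(1)$ times the entropy, for every SBM with a constant number of communities and edge density $f=\Omega(n^{-2+\epsilon})$. They bound its \emph{redundancy}, the expected length minus the entropy, by $O(n^2f)$ when $f=o(1)$ and by $O(n^2/\sqrt{\log n})$ when $f$ is constant. Their lower bound has order $\log(n^2f)$, and they ask for a tight characterization.

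In this paper we determine how many bits ignorance of the parameters costs, and show that an efficient algorithm need pay no more, except at bounded degree. The main obstacle is that the probability of a graph is a sum over exponentially many community assignments. Transmitting an estimate of the assignment does not remove this obstacle. Below the threshold for exact recovery many assignments fit the graph about equally well, and naming one of them wastes bits. We recover those bits by letting the choice of the assignment carry information about the order of the vertices. In very sparse graphs a different problem arises. Different functions of the parameters can be learned at different rates, and each must be transmitted to its own precision.

{\bf Notation.} We write $[n]=\{1,\dots,n\}$ and $\log=\log_2$. Relative entropy $\KL$ is in nats, and $\dtv$ is the largest difference between the probabilities of an event. A graph has $m$ edges among its $N=\binom n2$ pairs. The number of edges inside a vertex set $S$ is $e(S)$, and the number from $v$ to $S$ is $e(v,S)$. The components of a vertex set are those of the induced subgraph. The positive constants $c,K$ may change from line to line.

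\subsection{Problem Setup}
{\bf Stochastic block model.} Let $\Theta_L$ be the set of pairs $\theta=(\pv,\Qv)$, where $\pv$ is a distribution on $[L]$ and $\Qv\in[0,1]^{L\times L}$ is symmetric. Zero entries and repeated rows are allowed. Its dimension is
\[
D=L-1+L(L+1)/2 .
\]
For $0<f\le1$ put $\Wv=f\Qv$ and $d=nf$. The labels $X_1,\dots,X_n$ are i.i.d.\ with law $\pv$. Given the labels, each pair $uv$ is an edge of $A_n$ independently with probability $W_{X_uX_v}$. We write $P(G,x)$ for the joint law of the graph and the labeling, and $P(G)$ for its marginal. For other parameters $\gamma=(\pv',\Wv')$ we write $P_\gamma$, and we put $\hat P(G,x)=\max_\gamma P_\gamma(G,x)$. The maximum is attained at the empirical community frequencies and block densities.

{\bf Redundancy.} A compressor $C$ is, for each $n\ge2$, a prefix-free code on the graphs with vertex set $[n]$. Define
\[
R(C;\theta,f)=\E[\ell(C(A_n))]-H(A_n),\qquad R_n^*(L,f)=\inf_C\sup_{\theta\in\Theta_L}R(C;\theta,f).
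\]
One-to-one codes are also admitted in~\cite{BWWW}. Our upper bounds hold under either convention, and our lower bounds concern prefix-free codes. The minimax problem in~\cite{BWWW} takes a supremum over $L$ as well, whereas we fix $L$.

{\bf Tree densities.} The density of a graph $F$ is the polynomial
\[
t_F(\theta)=\sum_{x\in[L]^{V(F)}}\ \prod_{u\in V(F)}p_{x_u}\prod_{uv\in E(F)}Q_{x_ux_v}.
\]
For $i\in[D]$, let $k_i$ be the least $k$ such that some $i$ trees with at most $k$ edges have algebraically independent densities on $\Theta_L$. Lemma~\ref{lem:rank} shows that $k_D\le2L-1$. These integers depend only on $L$ and can be computed from ranks of Jacobian matrices. Set
\begin{equation}\label{eq:rho}
\rho_L(n,f)=\begin{cases}
\dfrac{L-1}{2}\log n+\dfrac{L(L+1)}{4}\log(n^2f),&d\ge1,\\[2mm]
\dfrac12\displaystyle\sum_{i=1}^D\log\bigl(1+nd^{k_i}\bigr),&d<1.
\end{cases}
\end{equation}

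\subsection{Literature on redundancy and efficient coding}
Compression of an SBM with known parameters was studied in~\cite{Abbe,AAV}. Delgosha and Anantharam gave universal codes that are optimal up to $o(n)$ bits for graphs with a local weak limit~\cite{DA1}, including an efficient one~\cite{DA2}. They also gave a code that is optimal up to $o(m)$ bits for sparse graphons~\cite{DA3}. These guarantees are far from logarithmic.

Without a constraint on computation, logarithmic redundancy is known. Cerqueira and Leonardi~\cite[Proposition~1]{CL} bound the regret of the Krichevsky--Trofimov mixture by $\rho_L(n,1)+O(1)$; see~\cite{CLM} for recent related work. That mixture sums over all labelings. The upper bound in Theorem~\ref{thm:minimax} for $d\ge1$ is a routine sparse version of their estimate. The matching lower bound, the range $d<1$ and the efficient compressor are the contributions of this paper.

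Several of our tools come from earlier work. Recovering the cost of a latent variable is known as bits-back coding~\cite{FH,TBB}. It needs a supply of initial bits, which is a problem when there is only one object to compress. Bits-back methods remove ordering information from edge lists and unlabeled graphs in~\cite{REC,Shuffle}; here the ordering supplies the initial bits. We code multisets along a trie as in~\cite{Stein}. A spectral estimate followed by local improvement goes back to~\cite{AK}, and inference on a ball with an estimated boundary is used for optimal recovery in~\cite{MNS,CS}. The exchange of two samples on a disagreement cluster is due to van den Berg~\cite{vdB}. Our covering argument adapts Vitushkin's method~\cite{YC}. The lower bound follows Rissanen's approach~\cite{Ris}, with estimators built from subgraph counts as in~\cite{BCL,GBO}.

\subsection{Contribution and organization}
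Section~\ref{sec:main} describes the compressor and states its guarantee, the minimax redundancy and a converse for most parameters. Section~\ref{sec:ideas} derives the guarantee from four propositions, which are proved in Section~\ref{sec:proofs}. Section~\ref{sec:minimax} treats the minimax redundancy and the converse. Section~\ref{sec:window} shows that the exceptional window cannot be removed unless a standard conjecture fails. Section~\ref{sec:end} lists open problems.

\section{Main Results}\label{sec:main}
We call a law \emph{tractable} if its outcomes can be generated as polynomially many symbols, whose conditional probabilities are rational and computable in polynomial time. Arithmetic coding then sends an outcome of probability $q$ in at most $\log(1/q)+2$ bits. For a subroutine with parameter $L$, polynomial time means $K_Ln^{\kappa_0}$ steps with an absolute exponent $\kappa_0$.

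\subsection{Algorithm: Graph Compressor with Logarithmic Redundancy}
The compressor $C^\star$ runs several codes on its input $G$ and keeps the shortest word. The component code and the label code take $L$ and $f$ as parameters.
\begin{itemize}
\item {\bf Raw code.} Send the $N$ adjacency bits.

\item {\bf Counting code.} Send $\min\{m,N-m\}$ in the Elias code, one more bit to determine $m$, and the rank of $G$ among the graphs with $m$ edges.

\item {\bf Component code} ($d<1$). Let $v_0=\lfloor\epsilon\ln n/\ln(4L)\rfloor$, where $\epsilon=\epsilon(L)>0$ is small, and let $f_0=1/(10n)$. Give a connected graph $F$ with $k$ edges the weight
\[
\omega_{\theta'}(F)=f^kt_F(\theta')+\varphi(F),\qquad
\varphi(F)=\begin{cases}f_0^k/n,&F\text{ a tree},\\ f_0^k,&\text{otherwise}.\end{cases}
\]
On the graphs whose components have at most $v_0$ vertices, define the law $q_{\theta'}(G)=Z^{-1}\prod_F\omega_{\theta'}(F)$, with one factor for each component. The encoder selects $\theta'$ from the set $\Nc$ of Proposition~\ref{prop:net}, by the search in Section~\ref{sec:pfcomp}. It sends $\theta'$, and then $G$ under $q_{\theta'}$.

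\item {\bf Label code} ($d\ge1$). Let $\gamma(G,x)$ be the maximizer of $P_\gamma(G,x)$, rounded to the grid $\Gc$ of Lemma~\ref{lem:grid}. Section~\ref{sec:pflabel} computes, from $G$ alone, a labeling $\hat x$ and a tractable law $q(\cdot|G)$ on labelings. If $d>\ln^2n$, send $\gamma=\gamma(G,\hat x)$ and then $(G,\hat x)$ under $P_\gamma$. Otherwise proceed as follows.
\begin{enumerate}
\item Let $U=[\lfloor n/2\rfloor]$. The \emph{row} of $u\in U$ is its adjacency vector to $U^c$. Sort the vertices of $U$ by their rows, keeping ties in order, to obtain a graph $G^*$. Let $M$ be the number of distinct arrangements of its rows. Let $\sigma\in\{0,\dots,M-1\}$ be the lexicographic rank of the original arrangement.
\item Split $[0,1)$ into consecutive intervals $I_x$ of length $q(x|G^*)$, in lexicographic order of $x$. Choose the labeling $x$ with $\sigma/M\in I_x$.
\item Send $\gamma=\gamma(G^*,x)$. Send $(G^*,x)$ under the law $P_\gamma^*(G^*,x)=MP_\gamma(G^*,x)$. Send the position of $\sigma$ among the integers in $MI_x$.
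\end{enumerate}
The decoder reads $\gamma$, $G^*$ and $x$, computes $I_x$, recovers $\sigma$, and undoes the sort.

\item {\bf Selection.} Try all $L\le n$ and all $f=2^{-j}\in[n^{-2},1]$. Stop each encoder and decoder after $n^{\kappa_0+1}$ steps. Discard a word unless its decoder reads exactly that word and returns $G$. Prefix each remaining word by a header that names its code, and output the shortest result. The header has $O(1)$ bits for the first two codes and $\log\log n+O(\log 2L)$ bits for the others.
\end{itemize}

\subsection{Theoretical performance}
\begin{thm}[Optimal redundancy in polynomial time]\label{thm:main}
The compressor $C^\star$ is deterministic, and its encoder and decoder run in time $O(n^\kappa)$ on every input, for an absolute constant $\kappa$. For every $L$ and $\theta\in\Theta_L$ there are constants $0<d_-<d_+$ and $K$ such that, for all $n$ and $f$,
\[
R(C^\star;\theta,f)\le\begin{cases}\rho_L(n,f)+\log\log n+K,&nf\notin[d_-,d_+],\\ Kn,&nf\in[d_-,d_+].\end{cases}
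\]
Moreover, $\E[\ell(C^\star(A_n))]/H(A_n)\to1$ for every sequence $f(n)$ along which $H(A_n)\to\infty$.
\end{thm}

The last assertion contains the universality theorem of~\cite{BWWW} and removes its condition $f=\Omega(n^{-2+\epsilon})$. The next two theorems show that the first bound is sharp.

\begin{thm}[Minimax redundancy]\label{thm:minimax}
For every $L$ there is $K_L$ such that $|R_n^*(L,f)-\rho_L(n,f)|\le K_L$ for all $n$ and all $0<f\le1$.
\end{thm}

\begin{thm}[Converse for most parameters]\label{thm:converse}
There is an open set $\Theta_L^\circ\subset\Theta_L$ of full Lebesgue measure with the following property. Let $\Uc\subset\Theta_L^\circ$ be compact, and let any two elements of $\mathcal F\subset[n^{-2},1]$ differ by a factor of at least $2$. Then every compressor $C$ satisfies
\[
\sum_{f\in\mathcal F}\int_{\Uc}2^{\rho_L(n,f)-R(C;\theta,f)}\,\mathrm d\theta\le K_\Uc ,
\]
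where $K_\Uc$ depends only on $\Uc$.
\end{thm}

\begin{rem}
Let $\mathcal F$ consist of the powers of two between two fixed powers of $n$, so that $|\mathcal F|=\Theta(\log n)$. By Markov's inequality, any compressor has $R\ge\rho_L+\log\log n-u$ on all but a fraction $O(2^{-u})$ of $\Uc\times\mathcal F$. In this sense Theorem~\ref{thm:main} is optimal up to a constant number of bits outside the window.
\end{rem}

\begin{rem}\label{rem:examples}
The sequence $(k_i)$ is $(1,2,3,3)$ for $L=2$ and $(1,2,3,3,4,4,5,5)$ for $L=3$; see Section~\ref{sec:minimax}. For two communities and $f<1/n$,
\[
R_n^*(2,f)=\tfrac12\log(1+n^2f)+\tfrac12\log(1+n^3f^2)+\log(1+n^4f^3)+O(1).
\]
\end{rem}

\section{Main Ideas in Establishing the Redundancy Bound}\label{sec:ideas}
We state four propositions and deduce Theorem~\ref{thm:main} from them. Throughout, $n$ is large; bounded values of $n$ are absorbed in the constants.

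\subsection{Bits Back from the Vertex Order}
The first proposition says that the label code saves $\log(1/q'(x))$ bits, where $q'$ is the law of the labeling it selects.

\begin{prop}[Length of the label code]\label{prop:bits}
Given the sorted graph $G^*$, the labeling selected in step 2 has a law $q'$ with $|q'(x)-q(x|G^*)|\le1/M$ for all $x$. If the block densities of $(G^*,x)$ are at most $2f$, then steps 1--3 and their inverse take polynomial time, and the word has length at most
\[
\rho_L(n,f)+\log\frac{q'(x)}{\hat P(G^*,x)}+O(1).
\]
\end{prop}

\subsection{A Tractable Law for the Labels}
We therefore want $q(x|G)/\hat P(G,x)$ to be at most about $1/P(G)$. Call $\theta$ \emph{reduced} if $\pv$ is positive, the rows of $\Qv$ are distinct, and $\Qv\ne0$.

\begin{prop}[Label law]\label{prop:label}
Let $\theta$ be reduced. There is $d_+$ such that for $d\ge d_+$ there is a set of \emph{good} pairs $(G,z)$, invariant under vertex permutations and of probability $1-O(n^{-3})$, with the following property. Put $\Pg(G)=\sum_{z:(G,z)\text{ good}}P(G,z)$, and suppose $\Pg(G)>0$.
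\begin{enumerate}
\item If $d>\ln^2n$, then $\hat P(G,\hat x)\ge\Pg(G)/L!$.
\item If $d\le\ln^2n$, there are a law $\mu$ and a function $\varepsilon\ge0$ such that $\dtv(q(\cdot|G),\mu)\le n^{-5}$, $\E_\mu\varepsilon=O(1)$, and
\[
\frac{\mu(x)}{\hat P(G,x)}\le\frac{e^{\varepsilon(x)}}{\Pg(G)}\quad\text{for all }x.
\]
\end{enumerate}
The block densities of $\hat x$ in the first case, and of every labeling in the support of $\mu$ in the second, are at most $2f$. The same constants work for all $(\pv,\lambda\Qv)$ with $1/2\le\lambda\le1$.
\end{prop}

\subsection{Quantization through Tree Densities}
When $d$ is small, a tree with $k$ edges occurs about $nd^k$ times. Its density should therefore be described to precision $(nd^k)^{-1/2}$. All these requirements can be met together with $\rho_L+O(1)$ bits.

\begin{prop}[Parameter net]\label{prop:net}
Let $f\ge n^{-2}$ be a power of two with $d<1$. There is a set $\Nc\subset\Theta_L$ of rational points, indexed by strings of $\rho_L(n,f)+O(1)$ bits, such that every $\vartheta\in\Theta_L$ has a point $\theta'\in\Nc$ with
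\begin{equation}\label{eq:net}
\bigl(\sqrt{t_T(\vartheta)}-\sqrt{t_T(\theta')}\bigr)^2\le\frac{Kk^2}{nd^{\min\{k,2L-1\}}}
\end{equation}
for every tree $T$ with $k$ edges. In polynomial time one can compute a point from its index, and the index of $\theta'$ from an $n^{-2}$-approximation of $\vartheta$. The constants depend only on $L$.
\end{prop}

\begin{prop}[Length of the component code]\label{prop:comp}
For every $L$ there is $d_->0$ with the following property. Let $f\ge n^{-2}$ be a power of two with $d\le2d_-$. The component code runs in polynomial time, and for every $\theta\in\Theta_L$ the shorter of its word and the raw word has expected length at most $H(A_n)+\rho_L(n,f)+K_L$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
The selection step enforces the time bound and makes $C^\star$ a prefix-free code.

By concavity of entropy, $\E\log\binom Nm\le NH(A_{12})$. Also $H(A_n)\ge NH(A_{12}|X_1,X_2)$. The counting code therefore gives
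\begin{equation}\label{eq:count}
R\le N\,I(A_{12};X_1,X_2)+2\log\bigl(1+\E\min\{m,N-m\}\bigr)+O(1).
\end{equation}
Since $A_{12}$ is a bit multiplied by an independent $\mathrm{Bern}(f)$ variable, the mutual information is at most $f$. Thus $R=O(1+n^2f)$. This settles the cases $f\le n^{-2}$ and $nf\in[d_-,d_+]$.

In the other cases, round $f$ up to a power of two and scale $\Qv$ down by the same factor. This preserves $P$ and changes $\rho_L$ by $O(1)$. The header costs $\log\log n+O(1)$ bits, so Proposition~\ref{prop:comp} settles $nf<d_-$.

Let $nf>d_+$. Delete the communities of probability zero and merge those with equal rows. This does not increase $\rho_L$. If now $\Qv=0$, the graph is empty and \eqref{eq:count} gives $R=O(1)$. So assume that $\theta$ is reduced. Because the raw code is available, events of probability $O(n^{-3})$ contribute $o(1)$ to the expected length. In particular, we may discard the graphs with $\Pg(G)<P(G)/2$. If $d>\ln^2n$, Proposition~\ref{prop:label} and Lemma~\ref{lem:grid} bound the length of the label code by $\rho_L+\log(1/P(G))+O(1)$, as required.

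Suppose $d\le\ln^2n$. We first show that $M$ is large. With probability $1-e^{-cn}$, each community $b$ has at least $np_b/3$ vertices in both $U$ and $U^c$. Condition on such labels, and reveal one at a time the rows of the vertices of $U$ in a community with a nonzero entry in $\Qv$. Each row is zero with probability at most $e^{-cd}$, and equals a given nonzero vector with probability at most $2fe^{-cd}$. It repeats an earlier row with conditional probability at most $(1+d)e^{-cd}\le1/2$. With probability $1-e^{-cn}$ there are thus at least $cn$ distinct rows, and then $M\ge\lceil cn\rceil!\ge L^nn^5$.

Condition on a sorted graph with this property and with $\Pg(G^*)\ge P(G^*)/2$. Propositions~\ref{prop:bits} and~\ref{prop:label} give $\dtv(q',\mu)\le2n^{-5}$. The set $\{q'>2\mu\}$ therefore has $q'$-probability at most $4n^{-5}$ and may be discarded. On its complement the length is at most
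\[
\rho_L+\log\frac1{P(G^*)}+\varepsilon(x)\log e+O(1),
\]
and the $q'$-integral of $\varepsilon$ is at most $2\E_\mu\varepsilon=O(1)$. Since $P(G^*)=P(G)$, the bound follows.

For the last assertion, note that $\pv^T\Qv\pv>0$, and pass to a subsequence on which $f\to0$ or $f$ is bounded below. If $f\to0$, then $H(A_n)\ge Nf\,\pv^T\Qv\pv\log(1/f)$, so $R=O(1+n^2f)=o(H(A_n))$. If $f$ is bounded below and $\pv^T\Qv\pv<1$, disjoint pairs give $H(A_n)\ge\lfloor n/2\rfloor H(A_{12})=\Omega(n)$, while $R=O(\log n)$. If $\pv^T\Qv\pv=1$, the edges are i.i.d.\ and $\E\min\{m,N-m\}\le H(A_n)$, so \eqref{eq:count} gives $R=O(\log H(A_n))$.
\end{proof}

\section{Proof of Propositions~\ref{prop:bits}--\ref{prop:comp}}\label{sec:proofs}
\subsection{Bits Back from the Vertex Order}
\begin{lem}[Parameter grid]\label{lem:grid}
For $f\ge n^{-2}$ there is a grid $\Gc$ with
\[
\log|\Gc|\le\tfrac{L-1}2\log n+\tfrac{L(L+1)}4\log(n^2f)+O(1)
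\]
to which every $(\pv,\Wv)$ with $\max W_{ab}\le2f$ can be rounded so that
\[
n\,\KL(\pv\|\pv')+n^2\max_{a,b}\KL\bigl(\mathrm{Bern}(W_{ab})\,\|\,\mathrm{Bern}(W'_{ab})\bigr)=O(1).
\]
In particular, $P_{\gamma(G,x)}(G,x)\ge c\hat P(G,x)$ if the block densities are at most $2f$. The constants depend only on $L$.
\end{lem}
\begin{proof}
Round every entry of $\pv$ except a largest one up to the form $j^2/n$, and let that entry take the remaining mass. Round the smaller of $W_{ab}$ and $1-W_{ab}$ up to the form $j^2/n^2$. These roundings use $O(\sqrt n)$ and $O(n\sqrt f)$ values respectively. Bound $\KL$ by the $\chi^2$-divergence. For a rounded entry use $(u'-u)^2/u'\le4(\sqrt{u'}-\sqrt u)^2$. The remaining entry stays bounded below and moves by $O(n^{-1/2})$, respectively $O(n^{-1})$. Finally, $\ln(\hat P/P_\gamma)$ is the sum of these divergences at the empirical parameters, weighted by $n$ and by the numbers of pairs in the blocks.
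\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:bits}]
An arrangement of the rows determines the sorting permutation. Hence $G\mapsto(G^*,\sigma)$ is a bijection. Ranking and unranking use multinomial coefficients and take polynomial time. The $M$ graphs with a given $G^*$ are isomorphic and so equally likely. Thus $\sigma$ is uniform given $G^*$. If $MI_x$ contains $M_x$ integers, then $q'(x)=M_x/M$, which is within $1/M$ of $q(x|G^*)$.

Next, $P_\gamma^*$ is a tractable law. First generate the labels on $U^c$. Given them, the rows are i.i.d.\ from a mixture of $L$ product laws, whose prefix probabilities are explicit. Generate their multiset by splitting the number of rows with each prefix binomially between its two extensions. Only $O(n^2)$ prefixes have a nonzero count. Assign the rows to $U$ in sorted order, and generate each label in $U$ conditionally on its row. Finally generate the edges inside $U$ and inside $U^c$. The outcome $(G^*,x)$ has probability $MP_\gamma(G^*,x)$.

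The word therefore has length at most
\[
\log|\Gc|+\log\frac1{MP_\gamma(G^*,x)}+\log M_x+O(1),
\]
and Lemma~\ref{lem:grid} completes the proof.
\end{proof}

\subsection{A Tractable Law for the Labels}\label{sec:pflabel}
In this subsection $\theta$ is reduced and $d\ge d_+$ is large. The constants depend only on $L$ and on lower bounds for the entries of $\pv$, the positive entries of $\Qv$, and the distances between rows of $\Qv$. The algorithm knows only $G$, $L$ and $f$. It rounds irrational thresholds and weights to $n$ significant bits, which does not affect the estimates.

Put $\delta=d^{-1/8}$ and $r=\lceil d^{-1/2}\ln n\rceil$. Given a labeling $z$, let $V_b=z^{-1}(b)$ and
\[
\beta_v=\sum_b\bigl|e(v,V_b)-dp_bQ_{z_vb}\bigr|,\qquad\beta(S)=\sum_{v\in S}\beta_v,\qquad\vol(S)=2d|S|+\beta(S).
\]
Note that $\deg v\le d+\beta_v$. With $K_0$ a large constant, call $(G,z)$ \emph{good} if the following hold.
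\begin{enumerate}
\item[(G1)] $P(G,z)>0$, and $\bigl||V_b|-np_b\bigr|\le n^{3/4}$ for all $b$.
\item[(G2)] If $S$ has at most $k$ components, $1\le k\le n$, then $\beta(S)\le K_0d^{3/4}|S|+d^{1/4}\bigl(k\ln(en/k)+6\ln n\bigr)$.
\item[(G3)] If $|S|\le\delta n$, then $e(S)\le10d^{7/8}|S|$.
\item[(G4)] Let $A'$ be the adjacency matrix after deleting all edges at vertices of degree above $2d$, and let $\bar A=(W_{z_uz_v})_{u,v}$. Then $\|A'-\bar A\|\le K_0\sqrt d$ in operator norm.
\item[(G5)] If $d\le\ln^2n$, every ball of radius $r$ has at most four edges outside its breadth-first search tree.
\end{enumerate}

\begin{lem}\label{lem:good}
The pair $(A_n,X^n)$ is good with probability $1-O(n^{-3})$.
\end{lem}
The proof is in the Appendix. Two consequences of (G2), valid for any fixed $c>0$ and large $d$, are
\begin{align}
\beta(S)&\le Kd^{3/4}|S|&&\text{if }|S|\ge\delta n/2,\text{ or if $S$ is connected and }|S|\ge r,\label{eq:typ}\\
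\beta(S)&\le2d^{1/4}\bigl(k\ln(en/k)+6\ln n\bigr)&&\text{if }\beta(S)\ge cd|S|\text{ and $S$ has at most $k$ components}.\label{eq:heavy}
\end{align}
We also use a counting fact. The number of connected sets of size $s$ that contain a given vertex and have degree sum at most $2ds$ is at most
\begin{equation}\label{eq:animals}
\binom{\lfloor2ds\rfloor}{s-1}\le(2ed)^s .
\end{equation}
Indeed, a breadth-first search of the set inspects at most $2ds$ half-edges, and the $s-1$ that it follows determine the set.

From now on $G$ is a fixed graph with $\Pg(G)>0$.

\medskip
{\bf Step 1: a spectral estimate.} Compute a matrix $\hat A$ of rank at most $L$ whose operator distance from $A'$ is within $1$ of the minimum. If $(G,z)$ is good, (G4) gives $\|\hat A-\bar A\|_F^2\le2L\|\hat A-\bar A\|^2=O(d)$. Let $\varrho^2=d^{3/2}/n$. Call a row of $\hat A$ accurate if it is within $\varrho$ of the same row of $\bar A$. All but $O(n/\sqrt d)$ rows are accurate. Rows of $\bar A$ from different communities have squared distance at least $cd^2/n$, which exceeds $100\varrho^2$.

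Repeat the following $L$ times. Choose a row with the most unlabeled rows within distance $2\varrho$, and give a new label to all unlabeled rows within $4\varrho$ of it. Give label $1$ to the rows left at the end, and call the result $x^0$. In each round the largest count is at least $cn$, so the chosen row is within $2\varrho$ of an accurate unlabeled row. The round then labels all accurate rows of that community and no other accurate rows. Hence $x^0$ agrees with $z$ outside $O(n/\sqrt d)$ vertices, up to a permutation of $[L]$.

Some permutation accounts for at least a fraction $1/L!$ of $\Pg(G)$. Rename the communities of the model so that it is the identity, and fix one good $z$ in this class. Write $\Delta(x)=\{v:x_v\ne z_v\}$. Call a pair $ab$ \emph{forbidden} if $Q_{ab}=0$, and call $x$ \emph{feasible} if no edge joins a forbidden pair of labels. The set
\[
\Omega=\{x\text{ feasible}:|\Delta(x)|\le\delta n\}
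\]
contains the whole class, so
\begin{equation}\label{eq:class}
\sum_{x\in\Omega}P(G,x)\ge\Pg(G)/L!.
\end{equation}

\medskip
{\bf Step 2: weights.} Let $n_a(x)$ and $e_{ab}(x)$ be the community sizes and the block edge counts. Define the statistic and its nominal value by
\[
\tau(x)=\bigl((dn_a)_a,\ (e_{ab})_{a\le b}\bigr),\qquad
\tau^\circ=nd\Bigl((p_a)_a,\ \Bigl(\frac{p_ap_bQ_{ab}}{1+\one\{a=b\}}\Bigr)_{a\le b}\Bigr).
\]
Changing labels on $S$ moves each coordinate of $\tau$ by at most $\vol(S)$. By (G1) and \eqref{eq:typ}, both $\beta([n])$ and $\|\tau(z)-\tau^\circ\|_\infty$ are $O(nd^{3/4})$. Therefore
\begin{equation}\label{eq:box}
\|\tau(x)-\tau^\circ\|_\infty\le3\delta nd\quad\text{if }|\Delta(x)|\le\delta n.
\end{equation}
In particular, the block densities of such labelings are at most $2f$. The algorithm identifies the forbidden pairs as those with $e_{ab}(x^0)\le3\delta nd$. We drop their coordinates from $\tau$.

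For a vector $\phi$, let $w(x)=e^{\langle\phi,\tau(x)\rangle}\one\{x\text{ feasible}\}$. This is a product of vertex factors $e^{d\phi_a}$ and edge factors $e^{\phi_{ab}}$, with edge factor zero on forbidden pairs. The \emph{softened} weight $\tilde w$ replaces this zero by $e^{-2}$ times the smallest nonzero edge factor. Call $\phi$ \emph{admissible} if $\|\phi-\phi^\circ\|_\infty\le d^{-1/16}$, where
\[
\phi_a^\circ=-(\Qv\pv)_a,\qquad\phi_{ab}^\circ=\ln(fQ_{ab}).
\]

Let $\phi$ be admissible, let $v\in\Delta(x)$, and let $x'$ be $x$ with $x_v$ reset to $z_v$. We claim that
\begin{equation}\label{eq:site}
\ln\frac{\tilde w(x)}{\tilde w(x')}\le-cd+K\beta_v+Ke(v,\Delta(x)).
\end{equation}
Put $a=z_v$ and $a'=x_v$. The left side is $d(\phi_{a'}-\phi_a)+\sum_be(v,x^{-1}(b))(\phi_{a'b}-\phi_{ab})$, with the softened values on forbidden pairs. All these differences of $\phi$ are $O(1)$. Replacing $e(v,x^{-1}(b))$ by $dp_bQ_{ab}$ costs at most $K\beta_v+Ke(v,\Delta(x))$. Replacing $\phi$ by $\phi^\circ$ then costs $O(d^{15/16})$. What remains is
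\[
d\sum_bp_b\Bigl(Q_{ab}-Q_{a'b}+Q_{ab}\ln\frac{\tilde Q_{a'b}}{\tilde Q_{ab}}\Bigr),
\]
where $\tilde\Qv$ is $\Qv$ with its zeros replaced by $e^{-2}$ times its smallest positive entry. A bracket vanishes if $Q_{ab}=Q_{a'b}$. Otherwise it is negative: this follows from $\ln u<u-1$ if both entries are positive, and if one is zero the bracket is at most minus the other. The rows of $\Qv$ are distinct, so \eqref{eq:site} follows.

Reset the vertices of $\Delta=\Delta(x)$ one at a time and use (G3). For $|\Delta|\le\delta n$ this gives the upper bound in
\begin{equation}\label{eq:peierls}
e^{-K\vol(\Delta)}\le\frac{\tilde w(x)}{\tilde w(z)}\le e^{-cd|\Delta|+K\beta(\Delta)}.
\end{equation}
The lower bound uses only that the differences of $\phi$ above are $O(1)$.

\medskip
{\bf Step 3: local search.} Estimate $(\pv,\Qv)$ by equating $\tau^\circ$ with $\tau(x^0)$, and substitute the estimate in $\phi^\circ$. By \eqref{eq:box}, the resulting $\phi$ is $\phi^\circ+O(\delta)$, hence admissible. Starting at $x^0$, change single labels for as long as a change at least doubles $\tilde w$. This stops after $O(n^2)$ changes, at a labeling $\hat x$.

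Initially $\tilde w/\tilde w(z)\ge e^{-Knd^{3/4}}$. By \eqref{eq:typ} and \eqref{eq:peierls}, the ratio is at most $e^{-cnd^{7/8}}$ when $|\Delta|=\lfloor\delta n\rfloor$. The search never reaches that distance, so $|\Delta(\hat x)|<\delta n$. At $\hat x$ the left side of \eqref{eq:site} exceeds $-\ln2$. Summing \eqref{eq:site} over any union $S'$ of components of $\Delta(\hat x)$, and using (G3), gives $\beta(S')\ge cd|S'|$.

Let $S$ be connected with $|S|\ge r$, and let $S'$ be the union of the components of $\Delta(\hat x)$ that meet $S$. Then $S\cup S'$ is connected, so \eqref{eq:typ} gives $cd|S'|\le Kd^{3/4}(|S|+|S'|)$. Hence
\begin{equation}\label{eq:errors}
|S\cap\Delta(\hat x)|\le Kd^{-1/4}|S|.
\end{equation}
If $d>\ln^2n$, then $r=1$, and singletons in \eqref{eq:errors} give $\hat x=z$. This holds for every $z$ in the chosen class, which proves part 1 of Proposition~\ref{prop:label}. Assume from now on that $d\le\ln^2n$.

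\medskip
{\bf Step 4: fluctuations of the statistic.} For admissible $\phi$, let $\mu_\phi(y)=w(y)/Z_\phi$ on $\Omega$. Fix a set $S$ and labels on $S$ that differ from $z$ exactly on $S'\subset S$. Consider the event that $y$ takes these labels on $S$ and agrees with $z$ on all outside neighbors of $S$. Resetting $S$ to $z$ maps this event injectively into $\Omega$, and divides the weight by a ratio of the form \eqref{eq:peierls}. The event thus has probability at most
\begin{equation}\label{eq:pattern}
e^{-cd|S'|+K\beta(S')}.
\end{equation}
Taking $S=[n]$ and summing over at most $L^n$ labelings, we obtain from \eqref{eq:typ} that
\begin{equation}\label{eq:far}
\mu_\phi\bigl(|\Delta(y)|>\delta n/2\bigr)\le e^{-n}.
\end{equation}

\begin{lem}\label{lem:var}
For admissible $\phi$, every coordinate of $\tau$ has variance $O(n\sqrt d)$ under $\mu_\phi$.
\end{lem}
\begin{proof}
Let $y,y'$ be independent samples, and let $S_1,S_2,\dots$ be the components of $\Delta(y)\cup\Delta(y')$. The difference $\tau_i(y)-\tau_i(y')$ is a sum of contributions from the components, the $j$th of absolute value at most $\vol(S_j)$. Suppose the union has at most $\delta n$ vertices. Exchanging $y$ and $y'$ on $S_j$ then stays in $\Omega^2$, preserves the probability, and reverses the sign of the $j$th contribution only. The cross terms cancel, and \eqref{eq:far} gives
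\[
2\,\mathrm{Var}(\tau_i)\le\E\sum_j\vol(S_j)^2+1.
\]

By \eqref{eq:pattern}, a given connected set $S$ is a component with probability at most $L^{2|S|}e^{-cd|S|+K\beta(S)}$. Call $S$ light if $\beta(S)\le c'd|S|$, where $c'\le1$ is so small that this probability is at most $e^{-cd|S|/2}$. By \eqref{eq:animals}, light components contribute at most
\[
n\sum_{s\ge1}(2ed)^se^{-cds/2}(3ds)^2=O(n).
\]
The other components satisfy $\vol\le K\beta$. List them in decreasing order of $\beta$, and apply \eqref{eq:heavy} to the union of the first $k$. The $k$th then has $\beta\le2d^{1/4}\bigl(\ln(en/k)+6k^{-1}\ln n\bigr)$. The squares of these bounds sum to $O(n\sqrt d)$.
\end{proof}

\medskip
{\bf Step 5: computing conditional probabilities.} Let $B$ be the ball of radius $r$ about $v$. Define a weight $w_B$ on $[L]^B$ from the factors of $w$ on the vertices and edges of $B$, with one change. A vertex $u$ at distance exactly $r$ has vertex factor $2^{\lceil d\rceil}$ if its label is $\hat x_u$, and $1$ otherwise. Let $\nu_v$ be the law proportional to $w_B$. By (G5), its conditional probabilities can be computed exactly in polynomial time: enumerate the labels at the ends of the non-tree edges, and apply the tree recursion.

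\begin{lem}\label{lem:local}
For admissible $\phi$, every vertex $v$ and every set $Y\not\ni v$,
\[
\E_{y\sim\mu_\phi}\,\dtv\bigl(\mu_\phi(y_v\in\cdot\mid y_Y),\ \nu_v(x_v\in\cdot\mid x_{Y\cap B}=y_{Y\cap B})\bigr)\le n^{-6}.
\]
\end{lem}
\begin{proof}
Draw $y\sim\mu_\phi$. Then draw $x$ from $\nu_v$ conditioned on $x_{Y\cap B}=y_{Y\cap B}$. This is possible because $y$ is feasible. Extend $x$ by $z$ outside $B$. Let $\Gamma$ be the component of $v$ in $\Delta(x)\cup\Delta(y)$, empty if $v$ is not in this set.

We first show that $\Gamma$ is small. Fix a connected set $S\ni v$ with $|S|>r$, and values of $x$ and $y$ on $S$ that can occur with $\Gamma=S$. Let $x^S,y^S$ extend these values by $z$, and put $S_x=\Delta(x^S)$, $S_y=\Delta(y^S)$. Then $S_x\cup S_y=S$. By \eqref{eq:pattern} and \eqref{eq:typ}, the requirement on $y$ has probability at most $\exp(-cd|S_y|+Kd^{3/4}|S|)$.

Given $y$, replacing $x$ by $y$ on $S\cap B$ is injective on the required event and respects the conditioning. So the requirement on $x$ has conditional probability at most $\min\{1,\lambda\}$, where $\lambda=w_B(x^S)/w_B(y^S)$. To bound $\lambda$, soften $w_B$ and reset the vertices of $S_x$ one at a time. Inequality \eqref{eq:site} applies at distance less than $r$, and $e(S_x)\le4|S_x|$ by (G5). A vertex $u$ at distance $r$ has at most five neighbors in $B$, so it contributes at most $-cd+2d\,\one\{u\in\Delta(\hat x)\}$. Also $y^S$ is feasible, so $w_B(y^S)\ge e^{-K\vol(S_y)}w_B(z)$. With \eqref{eq:typ} and \eqref{eq:errors},
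\[
\ln\lambda\le-cd|S_x|+Kd|S_y|+Kd^{3/4}|S|.
\]
Use $\min\{1,\lambda\}\le\lambda^\eta$ with a small constant $\eta>0$. The joint probability is then at most $e^{-cd|S|}$, with a new $c$. Summing with \eqref{eq:typ} and \eqref{eq:animals} gives
\[
\P(|\Gamma|>r)\le\sum_{s>r}(2edL^2)^se^{-cds}\le e^{-cdr/2}\le n^{-c\sqrt d/2}\le n^{-7}.
\]

Let $\mathcal E$ be the event that $|\Gamma|\le r$ and $|\Delta(y)|\le\delta n/2$. On $\mathcal E$, exchange $x$ and $y$ on $\Gamma$. The set $\Gamma$ lies within distance $r-1$ of $v$, and both labelings equal $z$ on its outside neighbors. The exchange therefore preserves $w(y)w_B(x)$. It also preserves $y_Y$ and $\Gamma$, and keeps $y$ in $\Omega$. So it is a probability-preserving injection that interchanges $x_v$ and $y_v$. Consequently $\P(y_v=b,\mathcal E\mid y_Y)\le\P(x_v=b\mid y_Y)$ for every $b$. The expected total variation distance is at most $\P(\mathcal E^c)\le n^{-7}+e^{-n}$.
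\end{proof}

\medskip
{\bf Step 6: fitting the weights.} On $\Omega$ we have $\ln\hat P(G,x)=\Phi(\tau(x))$, where
\[
\Phi=\sum_an_a\ln\frac{n_a}n+\sum_{a\le b}\Bigl(e_{ab}\ln\frac{e_{ab}}{N_{ab}}+(N_{ab}-e_{ab})\ln\Bigl(1-\frac{e_{ab}}{N_{ab}}\Bigr)\Bigr).
\]
Here $N_{ab}=n_an_b$ for $a\ne b$, $N_{aa}=n_a(n_a-1)/2$, and forbidden pairs are omitted. Regard $\Phi$ as a smooth function on the box $\mathcal R=\{\tau:\|\tau-\tau^\circ\|_\infty\le4\delta nd\}$. Its derivatives are
\[
\frac{\partial\Phi}{\partial e_{ab}}=\ln\frac{e_{ab}}{N_{ab}-e_{ab}},\qquad
\frac{\partial\Phi}{\partial(dn_a)}=\frac1d\Bigl(1+\ln\frac{n_a}n+\sum_b\frac{\partial N_{ab}}{\partial n_a}\ln\Bigl(1-\frac{e_{ab}}{N_{ab}}\Bigr)\Bigr).
\]
On $\mathcal R$ we have $n_a=\Theta(n)$, $e_{ab}=\Theta(nd)$ and $f=o(\delta)$. It follows that
\begin{equation}\label{eq:Phi}
\nabla\Phi=\phi^\circ+O(\delta),\qquad\nabla^2\Phi=O\bigl(1/(nd)\bigr).
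\end{equation}

Consider the expectation--maximization map $\mathcal T(\tau)=\E_{y\sim\mu_{\nabla\Phi(\tau)}}\tau(y)$. By \eqref{eq:box} it sends $\mathcal R$ into the concentric box of radius $3\delta nd$. Its Jacobian is $\mathrm{Cov}(\tau)\nabla^2\Phi$, which is $O(d^{-1/2})$ by Lemma~\ref{lem:var}. So $\mathcal T$ contracts the sup norm by a factor of at least $2$. Lemma~\ref{lem:local}, with $|Y|\le1$, lets the algorithm compute all one- and two-vertex marginals to within $2n^{-6}$, and hence $\mathcal T$ to within $1$. It iterates $\lceil3\log n\rceil$ times from $\tau(x^0)$, and obtains $\tau^*\in\mathcal R$ with $\|\mathcal T(\tau^*)-\tau^*\|_\infty=O(1)$.

\begin{proof}[\bf Proof of Proposition~\ref{prop:label}]
Only part 2 remains. Take $\phi=\nabla\Phi(\tau^*)$ and $\mu=\mu_\phi$. Define $q(\cdot|G)$ by drawing $x_1,\dots,x_n$ in order, with $x_v$ drawn from $\nu_v$ conditioned on the earlier labels in its ball. If the conditioning has probability zero, draw $x_v$ uniformly. This law is tractable. Coupling it with $\mu$ one coordinate at a time, Lemma~\ref{lem:local} gives $\dtv(q,\mu)\le n^{-5}$.

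By Taylor's theorem and \eqref{eq:Phi}, there is a number $c_0$ such that on $\Omega$
\[
\Phi(\tau(x))=c_0+\langle\phi,\tau(x)\rangle+g(x),\qquad|g(x)|\le K+\frac{K\|\tau(x)-\E_\mu\tau\|_\infty^2}{nd}.
\]
Adding $\lambda$ to one coordinate of $\phi$ keeps it admissible if $|\lambda|\le d^{-1/16}/2$. The second derivative of $\ln Z_\phi$ in that coordinate is a variance, so Lemma~\ref{lem:var} gives
\[
\E_\mu e^{\lambda(\tau_i-\E_\mu\tau_i)}\le e^{K\lambda^2n\sqrt d}.
\]
For $0\le s\le6\delta nd$ we may take $\lambda=\pm d^{1/32}s/(nd)$, which yields
\[
\mu\bigl(|\tau_i-\E_\mu\tau_i|\ge s\bigr)\le2\exp\Bigl(-\frac{d^{1/32}s^2}{2nd}\Bigr).
\]
Larger deviations are impossible by \eqref{eq:box}. Hence $\E_\mu e^{|g|}=O(1)$ for large $d$. Now \eqref{eq:class} gives
\[
\frac{\Pg(G)}{L!}\le\sum_{x\in\Omega}\hat P(G,x)=e^{c_0}Z_\phi\,\E_\mu e^{g}\le Ke^{c_0}Z_\phi .
\]
For $x\in\Omega$ we conclude that
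\[
\frac{\mu(x)}{\hat P(G,x)}=\frac{e^{-g(x)}}{e^{c_0}Z_\phi}\le\frac{Ke^{|g(x)|}}{\Pg(G)}.
\]
Take $\varepsilon=|g|+\ln K$.
\end{proof}

\subsection{Quantization through Tree Densities}
We use the sample-point algorithm of real algebraic geometry~\cite[Chapter~13]{BPR}. Its input is $s$ rational polynomials of degree at most $h$ in $k$ variables. Its output is a list of $(2sh)^{O(k)}$ real algebraic points that meets every connected component of every realizable sign condition. Its running time is $(2sh)^{O(k)}$ times a polynomial in the bit size of the coefficients. Signs and rational approximations at these points can be computed within a bound of the same form.

\begin{proof}[\bf Proof of Proposition~\ref{prop:net}]
Let $g_1,\dots,g_s$ list the densities of the trees with $1$ to $2L-1$ edges, followed by the functions $p_a$ and $Q_{ab}$. Let $o_j$ be the number of edges if $g_j$ is a tree density, and $o_j=2L-1$ otherwise. Put $\sigma_j=\lceil(nd^{o_j})^{1/2}\rceil$. The \emph{levels} of $g_j$ are the numbers $i|i|/\sigma_j^2$, $i\in\mathbb Z$. Call $I\subset[s]$ independent if $(g_j)_{j\in I}$ is algebraically independent.

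For each independent $I$, and each choice of levels $l_j\in[0,1]$ for $j\in I$, compute sample points of the fiber
\[
\{\theta\in\Theta_L:g_j(\theta)=l_j\text{ for all }j\in I\}.
\]
There are $O(1)$ points for each fiber. Let $\Nc$ consist of rational $n^{-2}$-approximations to them in $\Theta_L$. An index lists $I$, the levels, and the position of the sample point. We have $|I|\le D$, and the $i$th smallest of the $o_j$, $j\in I$, is at least $k_i$, by the definition of $k_i$ and Lemma~\ref{lem:rank}. Since $d<1$, the index needs at most $\sum_{j\in I}\log(\sigma_j+1)+O(1)\le\rho_L+O(1)$ bits.

Fix $\vartheta$. For each dependent $I$, fix a nonzero polynomial $\Pi_I$ that vanishes on $(g_j)_{j\in I}$. Consider a box $\prod_j[l_j^-,l_j^+]$. Multiply the values of $\Pi_I$ over all dependent $I$ and all choices of one endpoint for each $j\in I$. The product is a nonzero polynomial in the $2s$ endpoints, of degree less than some $K_1=K_1(L)$. It cannot vanish on a grid with $K_1$ values in each coordinate. We can therefore make it nonzero with $l_j^-$ among the $K_1$ levels just below $g_j(\vartheta)$, and $l_j^+$ among the $K_1$ levels just above.

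Let $Y$ be the set of parameters whose image lies in this box. It contains $\vartheta$. Choose a point of $Y$ for which the set $I$ of coordinates at an endpoint is as large as possible. By the choice of the box, $I$ is independent. Consider the fiber through this point determined by $I$. By maximality, no point of $Y$ in the fiber has another coordinate at an endpoint. So $Y$ meets the fiber in a set that is both open and closed in it. Hence $Y$ contains a whole component of the fiber, and therefore a sample point. The corresponding $\theta'\in\Nc$ satisfies
\[
\bigl|\sqrt{g_j(\theta')}-\sqrt{g_j(\vartheta)}\bigr|\le K/\sigma_j\quad\text{for all }j.
\]
Approximations of size $n^{-2}$ affect only $K$. To find $\theta'$ it suffices to inspect the $O(1)$ fibers with nearby levels. The independent sets and $K_1$ can be computed from $L$ by elimination.

This proves \eqref{eq:net} for $k\le2L-1$. For a larger tree, $\sqrt{t_T}$ is the Euclidean norm of the vector $\bigl(\prod_u\sqrt{p_{x_u}}\prod_{uv}\sqrt{Q_{x_ux_v}}\bigr)_x$. Replace its $2k+1$ factors one at a time. Each replacement moves the vector by at most $\|\sqrt\pv-\sqrt{\pv'}\|_2$ or $\max_{a,b}|\sqrt{Q_{ab}}-\sqrt{Q'_{ab}}|$. Both are $O((nd^{2L-1})^{-1/2})$.
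\end{proof}

\subsection{Length of the Component Code}\label{sec:pfcomp}
\begin{proof}[\bf Proof of Proposition~\ref{prop:comp}]
All constants in this proof depend only on $L$. Choose $d_-$ with $2ed_-\le(4L)^{-5/\epsilon}$, so that $f\le f_0$. Let $\Sc$ be the event that all components have at most $v_0$ vertices. Counting trees on $v_0+1$ vertices gives $\P(\Sc^c)\le en(ed)^{v_0}=O(n^{-4})$.

\medskip
{\bf Step 1: tractability.} Fix $v\le v_0$ vertices, their labels, and the status of some pairs. The sum over all consistent graphs of a product of edge weights factorizes over pairs. The sum over the connected ones follows by splitting off the component of the least vertex. This recursion over subsets has $3^v$ terms and can record the number of edges. Since $(3L)^{v_0}\le n$, we can compute all prefix sums of $\omega_{\theta'}$, and its total $\bar\omega_v$ over the connected graphs on $v$ vertices. The normalizers on $j$ vertices satisfy $Z_j=\sum_v\binom{j-1}{v-1}\bar\omega_vZ_{j-v}$. To generate $q_{\theta'}$, repeatedly draw the size, the vertex set and the edges of the component of the least unused vertex.

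\medskip
{\bf Step 2: component counts.} Let $F$ range over isomorphism types of connected graphs with $v\le v_0$ vertices and $k$ edges, and let $T$ range over the trees among them. Put $\alpha_F=n^v/|\Aut F|$. At most $v^{v-2+2j}$ connected labeled graphs have $v$ vertices and $v-1+j$ edges. The sum of $\alpha_Ff_0^k$ over their types is thus at most $10n(e/10)^v(v^2/n)^j$. For every fixed $i$ this gives
\begin{equation}\label{eq:sums}
\sum_F(k+1)^i\alpha_F\varphi(F)=O(1),\qquad\sum_F(k+1)^i\alpha_Ff_0^k=O(n).
\end{equation}

Define $\bar\zeta\in[e^{-d},1]$ and a distribution $\bar\pv$ by $\bar\zeta\bar p_a=p_ae^{-d(\Qv\pv)_a}$. Put $\bar\theta=(\bar\pv,\Qv)$, and
\[
\lambda_F(\zeta,\vartheta)=\alpha_F\zeta^vf^kt_F(\vartheta),\qquad\lambda_F=\lambda_F(\bar\zeta,\bar\theta),\qquad\bar m=\tfrac12n^2\pv^T\Wv\pv .
\]
Let $N_F$ count the components of type $F$, and put $\bar N_F=\E[N_F\one_\Sc]$. Given the labels $x$ of $v$ vertices, the probability that no edge leaves them is $\exp\bigl(-d\sum_u(\Qv\pv)_{x_u}+O(v^2/n)\bigr)$. Hence $\E N_F=\lambda_F(1+O(v^2/n))$. On $\Sc$ the number of components is $n-m+\sum_F(k-v+1)N_F$. With \eqref{eq:sums}, we obtain
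\begin{equation}\label{eq:means}
\sum_Fv^2|\bar N_F-\lambda_F|=O(1),\qquad\sum_F\bar N_F=n-\bar m+O(1).
\end{equation}

Let $\Lambda(G,x)=\prod_u\bar\zeta\bar p_{x_u}\prod_{uv\in E(G)}W_{x_ux_v}$, and let $\nv$ be the vector of community sizes of $x$. Apply $1-W\le e^{-W}$ to the non-edges and complete the square:
\begin{equation}\label{eq:dominate}
\ln\frac{P(G,x)}{\Lambda(G,x)}\le n\,\nv^T\Wv\pv-\tfrac12\nv^T\Wv\nv+f(n+m)\le\bar m+f\bigl(\|\nv-n\pv\|_1^2+n+m\bigr).
\end{equation}
On $\Sc$ the marginal $\Lambda(G)=\sum_x\Lambda(G,x)$ equals $\prod_F(\lambda_F/\alpha_F)^{N_F}$. The number of graphs with given component counts is
\begin{equation}\label{eq:graphs}
\frac{n!}{n^n}\prod_F\frac{\alpha_F^{N_F}}{N_F!}.
\end{equation}

\medskip
{\bf Step 3: the encoder's search.} Restrict to $\Sc$ and to $\|\nv-n\pv\|_1\le\sqrt n\ln n$. By Hoeffding's inequality this loses probability $O(n^{-4})$. By \eqref{eq:means}--\eqref{eq:graphs}, each vector of counts then has at most $e^{O(\ln^2n)}$ times its probability under independent Poisson variables with means $\lambda_F$. A Poisson variable $Y$ with mean $\lambda$ satisfies $\P(|\sqrt Y-\sqrt\lambda|\ge u)\le2e^{-u^2}$. There are at most $4^{v_0}\le n^\epsilon$ tree types. So, with probability $1-O(n^{-4})$,
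\begin{equation}\label{eq:window}
\bigl|\sqrt{N_T}-\sqrt{\lambda_T}\bigr|\le\ln^2n\quad\text{for all }T.
\end{equation}

Let $J=\lceil n^\epsilon\rceil$. The \emph{cell} of $(\zeta,\vartheta)\in[0,1]\times\Theta_L$ is the vector $(\lfloor J\sqrt{\lambda_T(\zeta,\vartheta)}\rfloor)_T$. The encoder applies the sample-point algorithm to the constraints of $[0,1]\times\Theta_L$ and the polynomials
\[
\lambda_T(\zeta,\vartheta)-(j/J)^2,\qquad j\in\mathbb Z_{\ge0},\quad|j/J-\sqrt{N_T}|\le2\ln^2n.
\]
There are $O(n^{3\epsilon})$ polynomials of degree $O(\log n)$ in $D+1$ variables. Taking $\epsilon$ to be a small absolute multiple of $1/D$ makes this polynomial time. The encoder lists the cells of the sample points. For each cell it runs the algorithm again, on the inequalities defining that cell alone. This gives a point $(\zeta,\vartheta)$ in the cell that depends only on the cell. It rounds $\vartheta$ to $\theta'\in\Nc$, and keeps the candidate that gives the shortest word.

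Under \eqref{eq:window}, the cell of $(\bar\zeta,\bar\theta)$ is on the list. From now on $\zeta,\vartheta,\theta'$ denote the values for this cell. They are not random. The one-vertex tree shows that $\zeta\ge1/2$. The raw code covers the exceptional events at cost $o(1)$, so it remains to prove
\begin{equation}\label{eq:goal}
\E\Bigl[\one_\Sc\ln\frac{P(A_n)}{q_{\theta'}(A_n)}\Bigr]\le K.
\end{equation}

\medskip
{\bf Step 4: the divergence.} Put $\lambda'_F=\alpha_F\zeta^v\omega_{\theta'}(F)$, and let $Y_F$ be independent Poisson variables with these means. By \eqref{eq:graphs},
\[
\zeta^nZ=\frac{n!}{n^n}\,e^{\sum_F\lambda'_F}\ \P\Bigl(\sum_FvY_F=n\Bigr)\le Ke^{\sum_F\lambda'_F-n}.
\]
Here the probability is $O(n^{-1/2})$, because the one-vertex term has mean at least $n/2$. The log-sum inequality and \eqref{eq:dominate} give $\E[\one_\Sc\ln(P(A_n)/\Lambda(A_n))]\le\bar m+O(1)$. Since $q_{\theta'}(G)=(\zeta^nZ)^{-1}\prod_F(\lambda'_F/\alpha_F)^{N_F}$, the left side of \eqref{eq:goal} is at most
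\[
\bar m-n+\sum_F\Bigl(\bar N_F\ln\frac{\lambda_F}{\lambda'_F}+\lambda'_F\Bigr)+O(1).
\]
By \eqref{eq:means} and $\bar N\ln(\lambda/\bar N)\le\lambda-\bar N$, this is at most
\begin{equation}\label{eq:poisson}
\sum_F\Bigl(\bar N_F\ln\frac{\bar N_F}{\lambda'_F}-\bar N_F+\lambda'_F\Bigr)+O(1).
\end{equation}

If $F$ has a cycle, then $\bar N_F\le\alpha_F\varphi(F)\le2^v\lambda'_F$ and $\lambda'_F\le2\alpha_F\varphi(F)$. These terms sum to $O(1)$ by \eqref{eq:sums}. For trees we claim that
\begin{equation}\label{eq:hell}
\sum_Tv^2\bigl(\sqrt{\bar N_T}-\sqrt{\lambda'_T}\bigr)^2=O(1).
\end{equation}
Pass from $\bar N_T$ to $\lambda'_T$ through $\lambda_T$, $\lambda_T(\zeta,\vartheta)$ and $\lambda_T(\zeta,\theta')$. The first step contributes $O(1)$ by \eqref{eq:means}. The second contributes at most $n^\epsilon v_0^2/J^2=o(1)$. The third contributes at most $K\sum_vv^4e^vd^{\max\{v-2L,0\}}=O(1)$, by \eqref{eq:net} and Cayley's formula. The fourth contributes at most $\sum_Tv^2\alpha_T\varphi(T)=O(1)$.

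Finally, $\lambda'_T\ge2^{-v}\alpha_T\varphi(T)\ge20^{-v}/v!$. Together with \eqref{eq:hell}, this gives $\ln^+(\bar N_T/\lambda'_T)=O(v^2)$. The elementary bound
\[
u\ln(u/u')-u+u'\le K\bigl(1+\ln^+(u/u')\bigr)\bigl(\sqrt u-\sqrt{u'}\bigr)^2
\]
shows that the tree terms in \eqref{eq:poisson} also sum to $O(1)$.
\end{proof}

\section{Minimax Redundancy Analysis}\label{sec:minimax}
We first show that tree densities determine all $D$ parameters locally. The trees used are those of the graph pencil method~\cite{GBO}.

\begin{lem}\label{lem:rank}
We have $k_D\le2L-1$.
\end{lem}
\begin{proof}
Take an interior point at which the numbers $y_a=(\Qv\pv)_a$ are distinct. The star with $j$ edges has density $\sum_ap_ay_a^j$. The double star formed by an edge with $i$ and $j$ leaves at its ends has density $\sum_{a,b}p_ap_bQ_{ab}y_a^iy_b^j$.

Suppose a tangent vector $(\dot\pv,\dot\Qv)$ annihilates the densities of all trees with at most $2L-1$ edges. The stars give $\sum_a(\dot p_ag(y_a)+p_a\dot y_ag'(y_a))=0$ for every polynomial $g$ of degree at most $2L-1$. Hermite interpolation gives $\dot\pv=0$ and $\dot y=0$. The double stars with $i,j\le L-1$ then give $\dot\Qv=0$, since the Vandermonde matrix is invertible. So the Jacobian has rank $D$. By the Jacobian criterion, some $D$ of these densities are algebraically independent.
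\end{proof}

The proof uses exactly $D$ distinct trees with an edge: $2L-1$ stars, and the double stars with $1\le i\le j\le L-1$. Their sizes are the sequences in Remark~\ref{rem:examples}. For $L=2$ they are all the trees with one to three edges. For $L=3$ the only omitted tree with at most four edges is the path. It does not raise the rank, because the four functions $1$, $y_a$, $y_a^2$, $\sum_bQ_{ab}p_by_b$ on $[3]$ have zero Gram determinant under $\pv$. This is a nontrivial relation among the seven trees with one to four edges.

\begin{proof}[\bf Proof of Theorem~\ref{thm:converse}]
Choose greedily trees $T_1,\dots,T_D$ with algebraically independent densities, where $T_i$ has $k_i$ edges. Put $\Psi=(t_{T_i})_{i\le D}$. Let $\Theta_L^\circ$ be the set of interior points at which the Jacobian determinant of $\Psi$ is nonzero. It has full measure, since that determinant is a nonzero polynomial. By compactness, we may assume that $\Uc$ is a closed ball and that $\Psi$ is bi-Lipschitz on a larger concentric closed ball $\Uc'\subset\Theta_L^\circ$.

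For each $f$ we construct a function $\psi_\theta(G)\ge0$ such that, uniformly,
\begin{equation}\label{eq:psi}
\E_{\theta,f}\,\psi_\theta(A_n)=O(1),\qquad\int_\Uc e^{-\psi_\theta(G)}\,\mathrm d\theta=O\bigl(2^{-\rho_L(n,f)}\bigr).
\end{equation}
Let $\hat t_i$ be the number of injective homomorphisms from $T_i$ to $G$, divided by $n(n-1)\cdots(n-k_i)f^{k_i}=\Theta(nd^{k_i})$. It is an unbiased estimate of $t_{T_i}(\theta)$.

Suppose $d<1$. Vertex-disjoint copies of $T_i$ occur independently. Two copies that meet form a connected graph with at least $k_i+1$ vertices, so such pairs have expected number $O(nd^{k_i})$. Thus $\mathrm{Var}(\hat t_i)=O(1/(nd^{k_i}))$. Take
\[
\psi_\theta=\sum_i(1+nd^{k_i})\bigl(\min\{\hat t_i,1\}-t_{T_i}(\theta)\bigr)^2 .
\]
The change of variables $\Psi$ bounds the integral in \eqref{eq:psi} by a Gaussian integral.

Suppose $d\ge1$. Condition on the labels, and let $\hat\pv$ be their empirical distribution. The conditional mean of $\hat t$ is $\Psi(\hat\pv,\Qv)+O(1/n)$. Edge-disjoint copies are now independent. Two copies that share an edge form a connected graph with at most $2k_i$ vertices, so such pairs have expected number $O(nd^{2k_i-1})$. Therefore
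\[
\E\|\hat t-\Psi(\hat\pv,\Qv)\|^2=O\bigl(1/(nd)\bigr).
\]
Let $(\check\pv,\check\Qv)$ minimize $\|\Psi-\hat t\|$ over $\Uc'$. With probability $1-e^{-cn}$ the point $(\hat\pv,\Qv)$ lies in $\Uc'$, and then the minimizer is within $K\|\hat t-\Psi(\hat\pv,\Qv)\|$ of it. Since $\E\|\hat\pv-\pv\|^2\le1/n$, the function $\psi_\theta=n\|\check\pv-\pv\|^2+nd\|\check\Qv-\Qv\|^2$ satisfies \eqref{eq:psi}.

To separate the densities, let $\chi_f(G)=|\ln((m+1)/(n^2f))|$. On $\Uc$ we have $\E m=\Theta(n^2f)$ and $\mathrm{Var}(m)=O(n^2f+n^3f^2)$. Chebyshev's inequality gives $\P(m<\E m/2)=O(1/(n^2f)+1/n)$, and it follows that $\E\chi_f=O(1)$. Also $\sum_{f\in\mathcal F}e^{-\chi_f(G)}\le4$ for every $G$. By Jensen's inequality,
\[
\sum_G2^{-\ell(C(G))}e^{-\psi_\theta(G)-\chi_f(G)}\ge\E\Bigl[\frac{2^{-\ell(C(A_n))}}{P(A_n)}\,e^{-\psi_\theta-\chi_f}\Bigr]\ge c\,2^{-R(C;\theta,f)}.
\]
Multiply by $2^{\rho_L(n,f)}$, integrate over $\Uc$, and sum over $\mathcal F$. By \eqref{eq:psi} and Kraft's inequality, the left side becomes $O(1)$.
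\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:minimax}]
If $f<n^{-2}$, then $\rho_L=O(1)$, and $0\le R_n^*\le K$ by \eqref{eq:count}. Let $f\ge n^{-2}$. The lower bound is Theorem~\ref{thm:converse} with $\mathcal F=\{f\}$ and a fixed ball $\Uc$. For $d\le d_-$, the upper bound is Proposition~\ref{prop:comp}, after rounding $f$ up to a power of two.

For $d\ge d_-$, code the graph under the uniform mixture of $P_\gamma$ over $\gamma\in\Gc$. By Lemma~\ref{lem:grid} and the chain rule, some $\gamma$ has $\KL(P\|P_\gamma)=O(1)$ for the joint laws, and hence for the laws of the graph. The redundancy is at most $\log|\Gc|+O(1)$. This is at most $\rho_L+O(1)$, because the two expressions in \eqref{eq:rho} differ by $O(1)$ for $d_-\le d\le1$.
\end{proof}

\section{Performance in the bounded-degree window}\label{sec:window}
One would like Theorem~\ref{thm:main} to hold with no window. This would contradict the conjecture of Decelle, Krzakala, Moore and Zdeborov\'a~\cite{DKMZ}. In its testing form, the conjecture concerns symmetric SBMs with average degree $\bar d$ whose label transition matrix has nontrivial eigenvalue $\lambda$. It says that if $\bar d\lambda^2<1$, no polynomial-time test distinguishes the model from the Erd\H os--R\'enyi graph $G(n,\bar d/n)$ with vanishing error.

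Take $L=5$, uniform $\pv$, $Q_{ab}=\one\{a\ne b\}$ and $f=75/(4n)$. Then $\bar d=15$ and $\lambda=-1/4$, so $\bar d\lambda^2=15/16<1$. That such models can be detected in exponential time is known~\cite{BMNN}. We combine the same entropy comparison with the classical use of a compressor as a test~\cite{Yao}.

\begin{thm}\label{thm:hard}
If a compressor with a polynomial-time encoder has redundancy $o(n)$ on this model, then a polynomial-time test distinguishes the model from $G(n,15/n)$ with both error probabilities tending to zero.
\end{thm}
\begin{proof}
Let $P_0$ be the Erd\H os--R\'enyi law. Declare the SBM when $\ell(C(G))+\log P_0(G)\le-n/20$. By Kraft's inequality, this has $P_0$-probability at most $2^{-n/20}$.

Under the SBM put $Y=\ell(C(A_n))+\log P(A_n)$. Kraft's inequality gives $\P(Y\le-u)\le2^{-u}$, so $\E|Y|\le\E Y+O(1)=o(n)$. In probability, $m=7.5n+o(n)$, and a fraction $4/5+o(1)$ of the pairs have different labels. The non-edges thus contribute equally to $\log P(A_n,X^n)$ and $\log P_0(A_n)$, up to $o(n)$. Hence, in probability,
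\[
\log\frac{P(A_n)}{P_0(A_n)}\ge\log\frac{P(A_n,X^n)}{P_0(A_n)}=\bigl(7.5\log\tfrac54-\log5\bigr)n+o(n).
\]
The constant exceeds $0.09$, so the test declares the SBM with probability tending to one.
\end{proof}

\section{Concluding Remarks}\label{sec:end}
We determined the minimax redundancy of stochastic block models with a fixed number of communities at every density. We also gave one polynomial-time compressor with optimal redundancy outside a bounded window of degrees. The necessity of the window is conditional. An unconditional proof would separate $\mathrm P$ from $\mathrm P^{\#\mathrm P}$, since a counting oracle computes the prefix probabilities of the mixture over $\Gc$.

Three questions remain. First, our constants $d_-$ and $d_+$ are far from sharp, and we do not know at which degrees a given model admits efficient logarithmic redundancy. Second, the running time has a much larger exponent than that of~\cite{BWWW}, and the compressor needs the whole graph before it starts. A practical version would be valuable. Third, we know no closed formula for the exponents $k_i$. The case $L=3$ shows that counting trees does not determine them.

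\appendix[Proof of Lemma~\ref{lem:good}]
Hoeffding's inequality gives (G1) with probability $1-2Le^{-2\sqrt n}$. Condition on labels that satisfy it. Then $\E e(v,V_b)$ is within $f(n^{3/4}+1)\le2d^{3/4}$ of $dp_bQ_{z_vb}$.

\emph{Property (G2).} A set of size $s$ with exactly $k$ components contains a spanning forest with $k$ trees. Choose its roots, its other vertices and their parents. The expected number of such forests is at most
\[
\binom nk\frac{n^{s-k}}{(s-k)!}\,s^{s-k}f^{s-k}\le(en/k)^k(ed)^s.
\]
Condition on the presence of one forest, with vertex set $S$. Up to $O(d^{3/4}s)$, the quantity $\beta(S)$ is a maximum over $2^{Ls}$ sign choices of sums $Y=\sum c_{uv}(A_{uv}-\E A_{uv})$. Here $|c_{uv}|\le2$, and the sum runs over at most $sn$ pairs outside the forest. Using $e^u\le1+u+u^2$ for $|u|\le1$, we get $\E\exp(d^{-1/4}Y)\le\exp(4\sqrt d\,s)$. Therefore
\[
\P\Bigl(Y\ge5d^{3/4}s+d^{1/4}\bigl(k\ln(en/k)+6\ln n\bigr)\Bigr)\le e^{-\sqrt d\,s}(en/k)^{-k}n^{-6}.
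\]
A union bound over signs, forests, $s$ and $k$ gives failure probability at most $n^{-4}$. Since $k\ln(en/k)$ increases on $[1,n]$, the bound also covers sets with fewer than $k$ components.

\emph{Property (G3).} Put $t=10d^{7/8}$ and $u=s/(\delta n)\le1$. The probability that some set of size $s$ spans at least $ts$ edges is at most
\[
\Bigl[\frac{en}s\Bigl(\frac{esf}{2t}\Bigr)^t\Bigr]^s\le\Bigl[\frac{ed^{1/8}}u\Bigl(\frac u4\Bigr)^t\Bigr]^s\le\bigl(u^{t-1}2^{-t}\bigr)^s.
\]
This is at most $n^{-5}$ for $s\ge\ln n$. It is also at most $n^{-5}$ for $s<\ln n$, because then $u\le n^{-7/8}\ln n$.

\emph{Property (G4).} We use the theorem of Le, Levina and Vershynin~\cite[Theorem~2.1]{LLV}. Let the edges be independent with probabilities $p_{uv}$, and let $d_0=n\max p_{uv}$. With probability at least $1-n^{-3}$, the following holds for every set of at most $10n/d_0$ vertices. If the edges at these vertices are deleted, and the resulting matrix $A'$ has maximum degree $d'$, then $\|A'-\E A\|\le K(\sqrt{d_0}+\sqrt{d'})$.

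Here $d_0\le d$, and $\|\E A-\bar A\|\le1$. Every vertex of degree above $2d$ has $\beta_v>d$. A set of $k=\lceil n/d\rceil$ such vertices would violate \eqref{eq:heavy}. So under (G2) there are fewer than $n/d$ of them, and the theorem gives (G4).

\emph{Property (G5).} Five non-tree edges, together with the tree paths from their ends to the center, form a connected graph with $s\le10r+1$ vertices and $s+4$ edges. The expected number of such subgraphs is at most
\[
\sum_{s\le10r+1}n(ed)^ss^{10}f^5\le n^{-4+10\ln(ed)/\sqrt d}\,(\ln n)^{O(1)}\le n^{-3}
\]
for $d_+\le d\le\ln^2n$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{BWWW} A.~Bhatt, Z.~Wang, C.~Wang, and L.~Wang, ``Universal graph compression: Stochastic block models,'' arXiv:2006.02643.
\bibitem{Abbe} E.~Abbe, ``Graph compression: The effect of clusters,'' in \emph{Proc. Allerton Conf.}, 2016.
\bibitem{AAV} A.~R. Asadi, E.~Abbe, and S.~Verd\'u, ``Compressing data on graphs with clusters,'' in \emph{Proc. IEEE ISIT}, 2017.
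\bibitem{DA1} P.~Delgosha and V.~Anantharam, ``Universal lossless compression of graphical data,'' arXiv:1909.09844.
\bibitem{DA2} P.~Delgosha and V.~Anantharam, ``A universal low complexity compression algorithm for sparse marked graphs,'' arXiv:2301.05742.
\bibitem{DA3} P.~Delgosha and V.~Anantharam, ``A universal lossless compression method applicable to sparse graphs and heavy-tailed sparse graphs,'' arXiv:2107.08350.
\bibitem{CL} A.~Cerqueira and F.~Leonardi, ``Estimation of the number of communities in the stochastic block model,'' \emph{IEEE Trans. Inf. Theory}, 2020, arXiv:1804.03509.
\bibitem{CLM} A.~Cerqueira, F.~Leonardi, and C.~Matias, ``Sharp penalization for stochastic block model order estimation,'' arXiv:2612.10641.
\bibitem{FH} B.~J. Frey and G.~E. Hinton, ``Efficient stochastic source coding and an application to a Bayesian network source model,'' \emph{Comput. J.}, 1997.
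\bibitem{TBB} J.~Townsend, T.~Bird, and D.~Barber, ``Practical lossless compression with latent variables using bits back coding,'' in \emph{Proc. ICLR}, 2019.
\bibitem{REC} D.~Severo, J.~Townsend, A.~Khisti, and A.~Makhzani, ``Random edge coding: One-shot bits-back coding of large labeled graphs,'' arXiv:2305.09705.
\bibitem{Shuffle} J.~Kunze, D.~Severo, G.~Zani, J.-W. van de Meent, and J.~Townsend, ``Entropy coding of unordered data structures,'' arXiv:2408.08837.
\bibitem{Stein} C.~Steinruecken, ``Compressing sets and multisets of sequences,'' \emph{IEEE Trans. Inf. Theory}, 2015.
\bibitem{AK} N.~Alon and N.~Kahale, ``A spectral technique for coloring random 3-colorable graphs,'' \emph{SIAM J. Comput.}, 1997.
\bibitem{MNS} E.~Mossel, J.~Neeman, and A.~Sly, ``Belief propagation, robust reconstruction and optimal recovery of block models,'' \emph{Ann. Appl. Probab.}, 2016, arXiv:1309.1380.
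\bibitem{CS} B.~Chin and A.~Sly, ``Optimal recovery of block models with $q$ communities,'' arXiv:2010.10672.
\bibitem{vdB} J.~van den Berg, ``A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet,'' \emph{Comm. Math. Phys.}, 1993.
\bibitem{YC} Y.~Yomdin and G.~Comte, \emph{Tame Geometry with Application in Smooth Analysis}. Springer, 2004.
\bibitem{Ris} J.~Rissanen, ``Universal coding, information, prediction, and estimation,'' \emph{IEEE Trans. Inf. Theory}, 1984.
\bibitem{BCL} P.~J. Bickel, A.~Chen, and E.~Levina, ``The method of moments and degree distributions for network models,'' \emph{Ann. Statist.}, 2011.
\bibitem{GBO} L.~M. Gunderson, G.~Bravo-Hermsdorff, and P.~Orbanz, ``The graph pencil method: Mapping subgraph densities to stochastic block models,'' arXiv:2402.00188.
\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed. Springer, 2006.
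\bibitem{DKMZ} A.~Decelle, F.~Krzakala, C.~Moore, and L.~Zdeborov\'a, ``Asymptotic analysis of the stochastic block model for modular networks and its algorithmic applications,'' \emph{Phys. Rev. E}, 2011.
\bibitem{BMNN} J.~Banks, C.~Moore, J.~Neeman, and P.~Netrapalli, ``Information-theoretic thresholds for community detection in sparse networks,'' in \emph{Proc. COLT}, 2016.
\bibitem{Yao} A.~C. Yao, ``Theory and applications of trapdoor functions,'' in \emph{Proc. IEEE FOCS}, 1982.
\bibitem{LLV} C.~M. Le, E.~Levina, and R.~Vershynin, ``Concentration and regularization of random graphs,'' \emph{Random Structures Algorithms}, 2017, arXiv:1506.00669.
\end{thebibliography}
\end{document}
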